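\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notn}[thm]{Notation}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\msset}{\mathit{ms}\mathcal{S}\!\mathit{et}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\rev}{\mathrm{rev}}
\newcommand{\cyl}[2]{\langle #1,#2\rangle}

\title{Lax products of saturated $N$-complicial sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the Gray tensor product belongs to a family of products of simplicial sets with marking, one for each set of bidegrees, that are all compatible with the model structure for saturated $N$-complicial sets. Up to reversal and equivalence, the family contains every left Quillen product whose square does not commute. Its associative members give continuum many inequivalent biclosed monoidal structures on $(\infty,\infty)$-categories.
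\end{abstract}

\maketitle

\section*{Overview}

The Gray tensor product of two higher categories has a cell of dimension $p+q$ for every $p$-cell of the first factor and every $q$-cell of the second. Inverting these cells for all $p,q\ge1$ gives the cartesian product. For \emph{saturated $N$-complicial sets}, which model $(\infty,N)$-categories, both constructions are given by a marking on the product of the underlying simplicial sets. Ozornova--Rovelli--Verity \cite{ORV} proved that Verity's two Gray markings, the pretensor $\boxtimes$ and the tensor $\otimes$, are homotopical, and that $\boxtimes$ is a left Quillen bifunctor. We ask for which markings their theorem holds.

By a \emph{product} we mean a functorial marking $X\odot Y$ of $X\times Y$ for which $\Delta[0]$ is a unit. It is \emph{lax} if the square $\Delta[1]\odot\Delta[1]$ does not commute, that is, if one of its two triangles is unmarked. Its \emph{reverse} $\odot^{\rev}$ is obtained by swapping the factors. Two products are \emph{equivalent} if they have the same maps into saturated $N$-complicial sets. Put
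\[
\cP=\{(p,q): p,q\ge1\}\quad\text{and}\quad\cP_N=\{(p,q)\in\cP: p+q\le N\}.
\]
To every subset $S\subseteq\cP$ we attach products $\boxtimes_S$ and $\otimes_S$, in which the cells of bidegree $(p,q)\in\cP\setminus S$ are inverted.

\begin{mainthm}
Let $N\in\NN\cup\{\infty\}$, and consider the model structure for saturated $N$-complicial sets.
\begin{enumerate}[leftmargin=*]
\item For every $S\subseteq\cP$, the products $\boxtimes_S$ and $\otimes_S$ are equivalent and homotopical, and $\boxtimes_S$ is a left Quillen bifunctor.
\item Conversely, if $N\ge2$, every lax product that is a left Quillen bifunctor is equivalent to exactly one of the products $\otimes_S$ and $\otimes_S^{\rev}$ with $(1,1)\in S\subseteq\cP_N$. For finite $N$ there are thus exactly $2^{N(N-1)/2}$ of them up to equivalence.
\item For $S\subseteq\cP_N$, the product $\otimes_S$ is associative (strictly or, equivalently, up to weak equivalence) if and only if for all $a,b,c\ge1$
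\begin{equation}\tag{A}\label{A}
(a,b),\,(a+b,c)\in S\quad\Longleftrightarrow\quad(b,c),\,(a,b+c)\in S.
\end{equation}
\end{enumerate}
\end{mainthm}

The case $S=\cP$ of (1) is the main theorem of \cite{ORV}, which we use in the proof. The case $S=\varnothing$ says that the model structure is cartesian, which is known from \cite{VerityI,OR}. The closest precedent for the intermediate products that we know of is Loubaton's hierarchy of truncated Gray products of an $(\infty,\infty)$-category with an $(\infty,1)$-category \cite[\S4.3.1]{Loubaton}. That hierarchy is indexed by one integer, whereas here both factors and the set $S$ are arbitrary.

Campion \cite{Campion} constructed the Gray tensor product independently of a model and showed that it descends to many localizations; for other constructions see Gepner--Heine \cite{GH} and Keidar--Neuhauser \cite{KN}. Campion's uniqueness theorem characterizes it by its agreement with the strict Gray tensor product on cubes. Part (2) gives a characterization of a different kind, which mentions neither strict categories nor associativity: up to reversal and equivalence, $\boxtimes$ is the only left Quillen product that adds dimensions (Corollary~\ref{unique}). On the other hand, part (3) yields continuum many inequivalent biclosed monoidal structures on $(\infty,\infty)$-categories (Corollary~\ref{monoidal}).

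The classification concerns markings of $X\times Y$, not arbitrary bifunctors. For left Quillen products that are not lax we determine the marked simplices of top dimension, but we do not obtain a full classification (Remark~\ref{open}).

\tableofcontents

\section{Background on markings and products}

We fix $N\in\NN\cup\{\infty\}$ throughout. This section collects the facts that we quote, introduces the products $\boxtimes_S$ and $\otimes_S$, and describes an invariant that distinguishes them.

\subsection{The model structure}

We write $\msset$ for the category of simplicial sets with marking. Degenerate simplices are always marked, and vertices never are. Colimits are formed on underlying simplicial sets, and their marked simplices are the images of marked simplices. A map is \emph{entire} if it is the identity on underlying simplicial sets. A subobject is \emph{regular} if it carries the induced marking. We say that a simplicial map $\varphi$ \emph{marks} a simplex $x$ if $\varphi(x)$ is marked.

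\begin{notn}
The simplex $\Delta[m]$ has the minimal marking, and in $\Delta[m]_t$ the top simplex $\iota_m$ is marked as well. In $\Delta^k[m]$ the marked faces are those containing $\{k-1,k,k+1\}\cap[m]$. An $m$-simplex of $X$ is \emph{$k$-admissible} if it defines a map $\Delta^k[m]\to X$. The \emph{elementary anodyne extensions} are the following.
\begin{itemize}[leftmargin=*]
\item \emph{Horn extensions}: the regular inclusions $\Lambda^k[m]\to\Delta^k[m]$, for $m\ge1$.
\item \emph{Thinness extensions}: the entire maps $\Delta^k[m]'\to\Delta^k[m]''$, for $m\ge2$. The source is $\Delta^k[m]$ with the faces $d_{k\pm1}\iota_m$ marked (those that exist), and in the target $d_k\iota_m$ is marked too.
\item \emph{Saturation extensions}: the entire maps $\Delta[\ell]\star\Delta[3]_{eq}\to\Delta[\ell]\star\Delta[3]_\sharp$, for $\ell\ge-1$. A face $a\star e$ is marked in the source if $\dim e\ge2$ or $e\in\{02,13\}$, and in the target if $\dim e\ge1$.
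\item \emph{Triviality extensions}: the entire maps $\Delta[p]\to\Delta[p]_t$, for $p>N$.
\end{itemize}
A \emph{saturated $N$-complicial set} is an object with the right lifting property against all of these.
\end{notn}

We quote the following results. The definition of $\boxtimes$ is recalled in Definition~\ref{family}.

\begin{thm}\label{quoted}
\leavevmode
\begin{enumerate}[leftmargin=*]
\item \cite{OR} There is a model structure on $\msset$ whose cofibrations are the monomorphisms, whose fibrant objects are the saturated $N$-complicial sets, and in which the elementary anodyne extensions are weak equivalences.
\item \cite[Lemma~1.8]{Pushouts} A left adjoint out of this model category is left Quillen if it preserves cofibrations and takes the elementary anodyne extensions to weak equivalences.
\item \cite[Lemma~2.4, Cor.~2.6]{ORV} The functor $(-)^{\op}$ preserves weak equivalences, and $\boxtimes$ is a left Quillen bifunctor.
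\end{enumerate}
\end{thm}

All homotopical terms refer to this model structure. By (3), $X\boxtimes\Delta[1]_t$ is a cylinder object for $X$. We call a simplex of $X$ \emph{essentially marked} if every map from $X$ to a fibrant object marks it. Maps preserve essentially marked simplices, and every simplex of dimension greater than $N$ is essentially marked.

\begin{lem}\label{basic}
\leavevmode
\begin{enumerate}[leftmargin=*]
\item An entire map $X\to X'$ is a weak equivalence if and only if every marked simplex of $X'$ is essentially marked in $X$.
\item Homotopic maps $\varphi,\psi\colon X\to Z$ with $Z$ fibrant mark the same simplices. This applies in particular if $\varphi j=\psi j$ for some weak equivalence $j$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The condition is necessary by the lifting property of acyclic cofibrations. If it holds, choose an acyclic cofibration $j\colon X\to Z$ with $Z$ fibrant. Then $j$ factors through $X'$, and $X'\to Z$ is the pushout of $j$ along $X\to X'$. Now apply two-out-of-three.

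(2) Let $h\colon X\boxtimes\Delta[1]_t\to Z$ be a homotopy from $\varphi$ to $\psi$, and let $X'$ be $X$ with the marking pulled back along $\varphi$. The pushout-pretensor of $X\to X'$ and $\{0\}\to\Delta[1]_t$ is an entire acyclic cofibration, and $h$ preserves the marking of its source. So $h$ preserves the marking of $X'\boxtimes\Delta[1]_t$, and $\psi$ marks every simplex that $\varphi$ marks. The converse is symmetric.
\end{proof}

\subsection{Products of simplicial sets with marking}

\begin{defn}
A \emph{product} is a functor $\odot\colon\msset\times\msset\to\msset$ lying over the cartesian product of simplicial sets, such that the projections $X\odot\Delta[0]\to X\leftarrow\Delta[0]\odot X$ are isomorphisms in $\msset$. It is
\begin{itemize}[leftmargin=*]
\item \emph{homotopical} if it preserves weak equivalences in each variable;
\item \emph{left Quillen} if it is a left Quillen bifunctor;
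\item \emph{lax} if $\Delta[1]\odot\Delta[1]$ has an unmarked $2$-simplex.
\end{itemize}
The \emph{reverse} $X\odot^{\rev}Y$ is $X\times Y$ with the marking transported from $Y\odot X$. Products $\odot$ and $\odot'$ are \emph{equivalent} if $X\odot Y$ and $X\odot'Y$ have the same essentially marked simplices for all $X$ and $Y$.
\end{defn}

Left Quillen products are homotopical, since all objects are cofibrant. By Lemma~\ref{basic}(1), two equivalent products map by natural weak equivalences to the union of their markings.

\begin{notn}
A simplex of $\Delta[m]\times\Delta[n]$ is a weakly increasing sequence of points $(x_i,y_i)$ in the grid $[m]\times[n]$, and we identify the non-degenerate simplices with chains. We draw the first coordinate horizontally, so that each step of a chain is \emph{horizontal}, \emph{vertical} or \emph{diagonal}. For arbitrary $X$ and $Y$ we use the following simplices of $X\times Y$.
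\begin{itemize}[leftmargin=*]
\item A \emph{mediator} at $k$ is an $r$-simplex of the form $(s_{k-1}x,s_ky)$ with $0<k<r$. A chain is a mediator when some vertical step is immediately followed by a horizontal one.
\item For $x\in X_p$ and $y\in Y_q$, the \emph{cylinder} $\cyl xy$ of \emph{type} $(p,q)$ is the image under $x\times y$ of the chain $(0,0),\dots,(p,0),\dots,(p,q)$ of dimension $p+q$. It is degenerate if $x$ or $y$ is.
\item The \emph{components} of an $r$-simplex $(x,y)$ are the cylinders $\cyl{x_{\le p}}{y_{\ge p}}$ for $0\le p\le r$. Here $x_{\le p}$ is the face of $x$ on the vertices $0,\dots,p$, and $y_{\ge p}$ is the face of $y$ on the vertices $p,\dots,r$.
\end{itemize}
\end{notn}

\begin{defn}\label{family}
Let $S\subseteq\cP$, and let $S^+$ consist of $S$ and all pairs $(p,0)$ and $(0,q)$.
\begin{itemize}[leftmargin=*]
\item The marked simplices of $X\boxtimes_SY$ are the degenerate simplices, the mediators, the cylinders $\cyl xy$ with $x$ or $y$ marked, and the cylinders with type in $\cP\setminus S$.
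\item An $r$-simplex $(x,y)$ of $X\otimes_SY$ is unmarked if and only if there is $(p,q)\in S^+$ with $p+q=r$ such that $x_{\le p}$ and $y_{\ge p}$ are both unmarked.
\end{itemize}
\end{defn}

For $S=\cP$ these are Verity's $\boxtimes$ and $\otimes$ \cite{VerityAMS}, and $\otimes_\varnothing$ is the cartesian product. If $(x,y)$ is degenerate or a mediator, then for every $p$ one of $x_{\le p}$ and $y_{\ge p}$ is degenerate. The same holds for a cylinder of type $(p_0,q_0)$ and every $p\ne p_0$. It follows that $\boxtimes_S$ and $\otimes_S$ are products, and that there is an entire map $X\boxtimes_SY\to X\otimes_SY$. By the description of colimits above, $\boxtimes_S$ preserves colimits in each variable. Since $\msset$ is locally presentable, it has right adjoints in each variable.

We will need a local form of the argument by which Verity compares $\boxtimes$ and $\otimes$ in \cite{VerityAMS}. For a simplex $\sigma=((x_i,y_i))_i$ of $\Delta[m]\times\Delta[n]$, put
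\[
\Omega(\sigma)=\{(x_i,y_j):i\le j\}.
\]
If the vertices of $\tau$ lie in $\Omega(\sigma)$, then $\Omega(\tau)\subseteq\Omega(\sigma)$. If both projections of $\sigma$ are surjective, then $\Omega(\sigma)$ is closed under moving left and moving up, and it contains the first column and the top row.

\begin{rmk}\label{splitting}
Suppose that the step of a chain $\sigma$ from vertex $k-1$ to vertex $k$ is diagonal. Inserting $(x_{k-1},y_k)$ gives a mediator $\tau$ at $k$, with $d_k\tau=\sigma$ and with vertices in $\Omega(\sigma)$. We call $\sigma'=d_{k-1}\tau$ and $\sigma''=d_{k+1}\tau$ the \emph{halves} of $\sigma$ at this step. Thus $\sigma'$ arises from $\sigma$ by replacing $y_{k-1}$ with $y_k$, and $\sigma''$ by replacing $x_k$ with $x_{k-1}$. The $p$-th component of $\sigma'$ equals that of $\sigma$ for $p\ge k$ and is degenerate for $p<k$. The $p$-th component of $\sigma''$ equals that of $\sigma$ for $p<k$ and is degenerate for $p\ge k$.
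\end{rmk}

\begin{lem}\label{components}
Let $Z$ be fibrant, let $\varphi\colon\Delta[m]\times\Delta[n]\to Z$ be a simplicial map, and let $\sigma$ be a simplex of positive dimension. If $\varphi$ marks all components of $\sigma$ and all mediators with vertices in $\Omega(\sigma)$, then it marks $\sigma$.
\end{lem}

\begin{proof}
We fix the dimension of $\sigma$ and use induction on $\sum_i(x_i-y_i)$. We may assume that $\sigma$ is non-degenerate. If it has no diagonal step, then it is a mediator or one of its own components. Otherwise form $\tau$, $\sigma'$ and $\sigma''$ as in Remark~\ref{splitting}. Every face of $\tau$ containing the vertices $k-1,k,k+1$ is a mediator, so $\varphi(\tau)$ is $k$-admissible. By induction $\varphi$ marks $\sigma'$ and $\sigma''$, and so by thinness it marks $\sigma$.
\end{proof}

\begin{cor}\label{comparison}
The entire map $X\boxtimes_SY\to X\otimes_SY$ is a weak equivalence.
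\end{cor}

\begin{proof}
If an $r$-simplex $(x,y)$ is marked in $X\otimes_SY$, then its components are marked in $X\boxtimes_SY$. Restrict along $x\times y$ and apply Lemma~\ref{components} to the diagonal of $\Delta[r]\times\Delta[r]$. This shows that $(x,y)$ is essentially marked in $X\boxtimes_SY$.
\end{proof}

\subsection{Weights}

To show that a simplex is not essentially marked we use non-negative cocycles, in the spirit of Steiner \cite{Steiner}.

\begin{defn}
Let $n$ be an integer with $1\le n\le N$. A \emph{weight} of degree $n$ on $X$ is a function $c\colon X_n\to\NN$ that vanishes on marked simplices and satisfies $\sum_i(-1)^ic(d_i\tau)=0$ for all $\tau\in X_{n+1}$.
\end{defn}

The cocycle identity is automatic for degenerate $\tau$. Hence, if $X$ has no non-degenerate $(n+1)$-simplices, the indicator function of any unmarked $n$-simplex is a weight.

Weights of degree $n$ on $X$ are the same as maps $X\to K_n$. Here the $m$-simplices of $K_n$ are the weights on $\Delta[m]$, and the only unmarked simplices of positive dimension are the non-zero $n$-simplices.

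\begin{lem}\label{weights}
The object $K_n$ is fibrant. The existence of a non-zero weight of degree $n$ is invariant under weak equivalence.
\end{lem}

\begin{proof}
We extend a weight $c$ along each elementary anodyne extension. On a $k$-admissible $(n+1)$-simplex $\tau$ the cocycle identity reads
\begin{equation}\label{additive}
c(d_k\tau)=c(d_{k-1}\tau)+c(d_{k+1}\tau),
\end{equation}
where undefined terms are omitted. This settles the thinness extensions, and it defines the extension along $\Lambda^k[m]\to\Delta^k[m]$ for $m=n+1$. For $m\le n$ we extend by zero. For $m\ge n+2$ the horn contains all $n$-simplices. The only identity that may be missing is the one on $d_k\iota_m$ for $m=n+2$, and it follows from the others because $\partial\partial=0$. Triviality extensions impose no condition, as $n\le N$.

For a saturation extension, let $a$ be a face of $\Delta[\ell]$ with $n-1$ vertices, and put $c_{ij}=c(a\star ij)$. Then $c_{ik}=c_{ij}+c_{jk}$ for $i<j<k$, and $c_{02}=c_{13}=0$. Since the values are non-negative, all $c_{ij}$ vanish. So $K_n$ is fibrant.

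Now let $f\colon X\to Y$ be a weak equivalence. Every weight on $X$ is homotopic to $cf$ for some weight $c$ on $Y$. By Lemma~\ref{basic}(2), homotopic weights vanish on the same simplices, and $cf=0$ implies $c=0$.
\end{proof}

\section{The main theorem}

We prove the following two results.

\begin{thm}\label{existence}
For every $S\subseteq\cP$ the product $\boxtimes_S$ is left Quillen.
\end{thm}

\begin{thm}\label{classification}
Let $\odot$ be a left Quillen product. After possibly replacing $\odot$ by its reverse, there is a set $S\subseteq\cP_N$ with the following properties.
\begin{enumerate}[leftmargin=*]
\item For $(p,q)\in\cP_N$, the objects $\Delta[p]\odot\Delta[q]$ and $\Delta[p]\otimes_S\Delta[q]$ have the same marked $(p+q)$-simplices.
\item The identity of $X\times Y$ is an entire map $X\odot Y\to X\otimes_SY$.
\item If $N\ge2$ and $\odot$ is lax, this map is a weak equivalence.
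\end{enumerate}
\end{thm}

We first draw the consequences.

\begin{proof}[Proof of the Main Theorem]
Part (1) is Theorem~\ref{existence} together with Corollary~\ref{comparison}.

In part (2), existence is Theorem~\ref{classification}. For uniqueness, let $(p,q)\in\cP_N$. Every non-degenerate $(p+q)$-simplex of $\Delta[p]\times\Delta[q]$ other than $\cyl{\iota_p}{\iota_q}$ is a mediator. So $\Delta[p]\otimes_S\Delta[q]$ has a non-zero weight of degree $p+q$ exactly when $(p,q)\in S$. By Lemma~\ref{weights}, different subsets of $\cP_N$ give inequivalent products. Moreover, if $(1,1)\in S$, then $\cyl{\iota_1}{\iota_1}$ is not essentially marked for $\otimes_S$, whereas it is marked for every $\otimes_{S'}^{\rev}$.

For part (3), an $r$-simplex $(x,y,z)$ of $(X\otimes_SY)\otimes_SZ$ is unmarked exactly when there is a decomposition $r=a+b+c$ such that the faces
\[
x|_{[0,a]},\qquad y|_{[a,a+b]},\qquad z|_{[a+b,r]}
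\]
are unmarked and $(a,b),(a+b,c)\in S^+$. For the other bracketing, the last condition becomes $(b,c),(a,b+c)\in S^+$. The two conditions agree whenever $abc=0$, so \eqref{A} implies that the two markings coincide. If \eqref{A} fails for some $a,b,c$, then $a+b+c\le N$, and exactly one bracketing of $\Delta[a]\otimes_S\Delta[b]\otimes_S\Delta[c]$ has an unmarked simplex of the top dimension $a+b+c$. By Lemma~\ref{weights} the two bracketings are not weakly equivalent.
\end{proof}

\begin{cor}\label{unique}
Let $N\ge2$. A left Quillen product $\odot$ is equivalent to $\otimes$ or to $\otimes^{\rev}$ if and only if $\Delta[p]\odot\Delta[q]$ has an unmarked $(p+q)$-simplex for all $(p,q)\in\cP_N$.
\end{cor}

\begin{proof}
The condition is necessary by Lemma~\ref{weights}. If it holds, then $\odot$ is lax and $S=\cP_N$ in Theorem~\ref{classification}. The markings $\otimes_{\cP_N}$ and $\otimes$ differ only above dimension $N$.
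\end{proof}

The model structure presents the $\infty$-category of $(\infty,N)$-categories \cite{Loubaton}; for $N=\infty$ this means the limit along the core functors \cite{ORW}. The $(\infty,n)$-categories in it are presented by the \emph{$n$-trivial} objects, in which every simplex of dimension greater than $n$ is marked. We use this identification only in the next corollary.

\begin{cor}\label{monoidal}
Every $S\subseteq\cP_N$ satisfying \eqref{A} determines a biclosed monoidal structure on the $\infty$-category of $(\infty,N)$-categories, and different sets give inequivalent monoidal $\infty$-categories. There are at least $2^{\binom{\lfloor N/2\rfloor+1}{2}}$ such sets for finite $N$, and continuum many for $N=\infty$.
\end{cor}

\begin{proof}
The monoidal structure $\otimes_S$ on $\msset$ is homotopical. It therefore descends to the $\infty$-categorical localization, because localization preserves finite products \cite[\S4.1.7]{HA}. The induced bifunctor is the derived functor of $\boxtimes_S$, so it is biclosed.

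Let $(p,q)\in\cP_N$. If $(p,q)\notin S$, then $X\otimes_SY$ is $(p+q-1)$-trivial whenever $X$ is $p$-trivial and $Y$ is $q$-trivial. If $(p,q)\in S$, then by Lemma~\ref{weights} the object $\Delta[p]\otimes_S\Delta[q]$ is not weakly equivalent to a $(p+q-1)$-trivial one. Hence $S$ is invariant under monoidal equivalences that preserve the subcategories of $(\infty,n)$-categories.

Every self-equivalence $\Theta$ preserves these subcategories, by the following argument (cf.\ \cite[\S4]{BSP}). The images $\Theta D_m$ of the globes generate under colimits, so some map $\Theta D_m\to D_n$ does not factor through the monomorphism $\partial D_n\to D_n$. This map hits the top cell and thus has a section. So $\Theta^{-1}D_n$ is a retract of $D_m$, hence a globe, and counting its retracts shows that it is $D_n$. Finally, the $(\infty,n)$-categories are generated under colimits by $D_0,\dots,D_n$.

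For the count, let $S$ be any set of pairs of odd numbers in $\cP_N$. Then both sides of \eqref{A} are always false, so \eqref{A} holds.
\end{proof}

\subsection{The formal part of the proof}

We deduce both theorems from three propositions, which are proved in the remaining subsections.

\begin{prop}\label{horn}
Let $p,q\ge1$ and $0\le k\le p+1$, and let $\varphi\colon\Delta^k[p+1]\boxtimes\Delta[q]\to Z$ be a map to a fibrant object. If $\varphi$ marks $\cyl{d_i\iota_{p+1}}{\iota_q}$ for all $i\ne k$, then it does so for $i=k$.
\end{prop}

\begin{prop}\label{orientation}
Let $\odot$ be a homotopical product. After possibly replacing $\odot$ by its reverse, for all $(p,q)\in\cP_N$ every $(p+q)$-simplex of $\Delta[p]\odot\Delta[q]$ other than $\cyl{\iota_p}{\iota_q}$ is marked.
\end{prop}

\begin{prop}\label{mediators}
Let $N\ge2$, and let $\odot$ be a homotopical product such that $\cyl{\iota_1}{\iota_1}$ is unmarked in $\Delta[1]\odot\Delta[1]$. Then every mediator of every $X\odot Y$ is essentially marked.
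\end{prop}

\begin{proof}[Proof of Theorem~\ref{existence}]
We first apply Theorem~\ref{quoted}(2) to the left adjoint $-\boxtimes_SY$, which preserves monomorphisms. For an elementary anodyne extension $I\to J$, consider
\[
I\boxtimes_SY\longrightarrow Q=(I\boxtimes_SY)\amalg_{I\boxtimes Y}(J\boxtimes Y)\longrightarrow J\boxtimes_SY.
\]
The first map is an acyclic cofibration by Theorem~\ref{quoted}(3). The second map is entire. A simplex that it newly marks is a cylinder $\cyl xy$ of type $(p,q)\in\cP\setminus S$, where $x$ is an unmarked simplex of $J$ that does not lie in $I$. This is only possible if $I\to J$ is a horn extension $\Lambda^k[p+1]\to\Delta^k[p+1]$ and $x=d_k\iota_{p+1}$. In that case the cylinders $\cyl{d_i\iota_{p+1}}{y}$ with $i\ne k$ are marked in $I\boxtimes_SY$. Restricting along $y$ and applying Proposition~\ref{horn}, we see that $\cyl xy$ is essentially marked in $Q$. By Lemma~\ref{basic}(1) the second map is a weak equivalence. So $-\boxtimes_SY$ is left Quillen, and in particular homotopical.

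Let $S^t=\{(q,p):(p,q)\in S\}$. Reversing simplices and swapping the factors preserves mediators and cylinders, and gives an isomorphism
\[
(X\boxtimes_SY)^{\op}\cong Y^{\op}\boxtimes_{S^t}X^{\op}.
\]
By Theorem~\ref{quoted}(3), the product $\boxtimes_S$ is therefore homotopical in the second variable too. The pushout-product of two monomorphisms is a monomorphism, as one sees on underlying simplicial sets. If one of the two is acyclic, then so is the pushout-product, by two-out-of-three.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{classification}]
We reverse $\odot$ if Proposition~\ref{orientation} requires it, and put
\[
S=\{(p,q)\in\cP_N:\cyl{\iota_p}{\iota_q}\text{ is unmarked in }\Delta[p]\odot\Delta[q]\}.
\]
Then (1) holds. By the unit axiom, $\cyl{\iota_p}{\iota_q}$ is unmarked for all $(p,q)\in S^+$.

For (2), since $\odot$ preserves colimits in each variable, we may assume that $X$ is $\Delta[m]$ or $\Delta[m]_t$ and that $Y$ is $\Delta[n]$ or $\Delta[n]_t$. Let $(x,y)$ be unmarked in $X\otimes_SY$, so that $x_{\le p}$ and $y_{\ge p}$ are unmarked for some $(p,q)\in S^+$. These faces are injective maps $[p]\to[m]$ and $[q]\to[n]$, and we choose order-preserving retractions $f$ and $g$. If $X=\Delta[m]_t$ then $p<m$, so in either case $f$ defines a map $X\to\Delta[p]$ in $\msset$. Likewise $g$ defines a map $Y\to\Delta[q]$. The map $f\odot g$ sends $(x,y)$ to the unmarked simplex $\cyl{\iota_p}{\iota_q}$. Hence $(x,y)$ is unmarked in $X\odot Y$.

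For (3), by Lemma~\ref{basic}(1) and Corollary~\ref{comparison} it suffices to show that the marked simplices of $X\boxtimes_SY$ are essentially marked in $X\odot Y$. Only dimensions at most $N$ need to be considered.
\begin{itemize}[leftmargin=*]
\item Since $\odot$ is lax, we have $(1,1)\in S$. So mediators are essentially marked by Proposition~\ref{mediators}.
\item Cylinders with type in $\cP_N\setminus S$ are marked, by functoriality.
\item For cylinders $\cyl xy$ with $x$ marked, it suffices to treat $\cyl{\iota_p}{\iota_q}$ in $\Delta[p]_t\odot\Delta[q]$. Suppose that this simplex were unmarked in $\Delta^0[p]\odot\Delta[q]$. Its indicator function would then be a non-zero weight whose restriction along the weak equivalence $\Lambda^0[p]\odot\Delta[q]\to\Delta^0[p]\odot\Delta[q]$ is zero, contradicting Lemma~\ref{basic}(2). So it is marked there. Now $\Delta^0[p]$ is the pushout of $\Delta[p]_t$ and the regular boundary of $\Delta^0[p]$ along $\partial\Delta[p]$, and $-\odot\Delta[q]$ preserves this pushout. The cylinder does not lie over the boundary, so it is marked in $\Delta[p]_t\odot\Delta[q]$.
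\item The same argument in the second variable treats cylinders $\cyl xy$ with $y$ marked.\qedhere
\end{itemize}
\end{proof}

\begin{rmk}\label{open}
Laxness was used only to know that mediators are essentially marked. Hence the left Quillen products with this property are, up to equivalence, exactly the $\boxtimes_S$. We do not know whether Theorem~\ref{classification}(3) holds for all left Quillen products.
\end{rmk}

\subsection{Proof of Proposition~\ref{horn}}

\begin{proof}[Proof of Proposition~\ref{horn}]
By Corollary~\ref{comparison}, $\varphi$ preserves the marking of $\Delta^k[p+1]\otimes\Delta[q]$. We use the following observation. Suppose that a chain $(x,y)$ has a horizontal step from vertex $t-1$ to vertex $t$, and that the image of $x_{\le t}$ contains $\{k-1,k,k+1\}\cap[p+1]$. Then $y_{\ge s}$ is degenerate for $s<t$, and $x_{\le s}$ is marked for $s\ge t$. So the chain is marked in $\Delta^k[p+1]\otimes\Delta[q]$. We write $\gamma_i=\cyl{d_i\iota_{p+1}}{\iota_q}$.

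Suppose first that $k\le p$. By the observation, $\tau=\cyl{\iota_{p+1}}{\iota_q}$ is $k$-admissible. We have $d_i\tau=\gamma_i$ for $i\le p$. The $s$-th component of $d_{p+1}\tau$ is degenerate for $s<p$, equals $\gamma_{p+1}$ for $s=p$, and is a cylinder on a marked simplex for $s>p$. So $\varphi$ marks $d_{p+1}\tau$ by Lemma~\ref{components}. Thus $\varphi$ marks the faces $d_{k\pm1}\tau$, and by thinness it marks $\gamma_k$.

Suppose now that $k=p+1$. For $0\le j\le q$, let $\tau_j$ be the maximal chain
\[
(0,0),\dots,(p,0),\dots,(p,j),(p+1,j),\dots,(p+1,q).
\]
Its vertices $(p,j)$ and $(p+1,j)$ have indices $p+j$ and $p+j+1$, and by the observation every face containing both is marked. So $\tau_j$ is $(p+j+1)$-admissible, and $d_{p+j+2}\tau_j$ is marked if $j<q$. By thinness, if $\varphi$ marks $d_{p+j}\tau_j$, then it marks $d_{p+j+1}\tau_j$. Since
\[
d_p\tau_0=\gamma_p,\qquad d_{p+j+1}\tau_j=d_{p+j+1}\tau_{j+1}\ \ (j<q),\qquad d_{p+q+1}\tau_q=\gamma_{p+1},
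\]
induction on $j$ shows that $\varphi$ marks $\gamma_{p+1}$.
\end{proof}

\subsection{Zero loci of weights}

The other two propositions concern a product whose marking is unknown. The product of a horn extension with a simplex is a weak equivalence, and we will use weights to cut it down to a weak equivalence that adds only a few simplices.

For a weight $c$ on $X$, the \emph{zero locus} $X^c$ is the largest regular subobject on which $c$ vanishes. It is the fibre of $c\colon X\to K_n$ over the unique vertex, and $(-)^c$ preserves colimits of objects over $K_n$. We keep the name $c$ for restrictions of $c$. The next lemma rests on the fact that a sum in $\NN$ vanishes only if its terms do; compare the Conduch\'e condition for strict $\omega$-functors in \cite{Guetta}.

\begin{lem}\label{zero}
If $f\colon X\to Y$ is a weak equivalence and $c$ is a weight on $Y$, then $X^c\to Y^c$ is a weak equivalence.
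\end{lem}

\begin{proof}
Let $n$ be the degree of $c$. We first suppose that $f$ is an elementary anodyne extension.
\begin{itemize}[leftmargin=*]
\item For a triviality extension, $X^c\to Y^c$ is $f$ or an identity.
\item The same holds for a horn or thinness extension, once we show that a weight on $\Delta^k[m]$ that vanishes on the face opposite to $k$ is zero. Let $u$ be an $n$-face containing $k$. Suppose that $u$ contains a neighbour $k\pm1$. Then either $u$ is marked, or we can add the other neighbour and deduce $c(u)=0$ from \eqref{additive}. If $u$ contains no neighbour of $k$, we add one. Every $n$-face of the result other than $u$ omits $k$ or contains both $k$ and this neighbour. So $c(u)=0$ by the cocycle identity.
\item For a saturation extension, $c$ vanishes on all $n$-faces with at least two vertices in $\Delta[3]$. If $b$ is a face of $\Delta[\ell]$ with $n$ vertices, the cocycle identity on $b\star ij$ therefore gives $c(b\star i)=c(b\star j)$. So if $a\star e$ lies in $Y^c$ for some edge $e$, then all of $a\star\Delta[3]$ does. Hence $X^c\to Y^c$ is a pushout of a coproduct of saturation extensions.
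\end{itemize}
Let $R$ be the fibrant replacement functor given by the small object argument for the elementary anodyne extensions. Since $(-)^c$ preserves colimits, $W^c\to(RW)^c$ is an acyclic cofibration for every $W$ and every weight $c$ on $RW$.

For general $f$, extend $c$ to $RY$ by Lemma~\ref{weights}. The previous paragraph allows us to replace $f$ by $Rf$. So we may assume that $X$ and $Y$ are fibrant, and then $f$ has a homotopy inverse $g$. Let $h\colon Y\boxtimes\Delta[1]_t\to Y$ be a homotopy from the identity to $fg$, and let $\mathrm{pr}$ be the projection to $Y$. The weights $ch$ and $c\,\mathrm{pr}$ agree on $Y\boxtimes\{0\}$, so they have the same zero locus by Lemma~\ref{basic}(2). Thus $h$ restricts to $Y^c\boxtimes\Delta[1]_t\to Y^c$, and in particular $g(Y^c)\subseteq X^c$. In the same way, a homotopy from the identity to $gf$ restricts to $X^c$. So $X^c\to Y^c$ is a homotopy equivalence.
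\end{proof}

\begin{cor}\label{cut}
Let $A\subseteq B$ be a regular inclusion that is a weak equivalence, and let $c$ be a weight on $B$. Then the regular inclusions $A\cap B^c\subseteq B^c$ and $A\cup B^c\subseteq B$ are weak equivalences.
\end{cor}

\begin{proof}
The first claim is Lemma~\ref{zero}. The inclusion $A\subseteq A\cup B^c$ is a pushout of the first map, so the second claim follows by two-out-of-three.
\end{proof}

We will apply this to the following inclusion.

\begin{lem}\label{start}
Let $\odot$ be a homotopical product, let $B=\Delta^k[m]\odot\Delta[n]$, and let $A$ be the regular subobject on $(\Lambda^k[m]\times\Delta[n])\cup(\Delta[m]\times\partial\Delta[n])$. Then $A\subseteq B$ is a weak equivalence.
\end{lem}

\begin{proof}
Let $Q$ be the pushout of $\Lambda^k[m]\odot\Delta[n]$ and $\Delta^k[m]\odot\partial\Delta[n]$ along $\Lambda^k[m]\odot\partial\Delta[n]$. The map $\Lambda^k[m]\odot\Delta[n]\to Q$ is a pushout of an acyclic cofibration, so $Q\to B$ is an acyclic cofibration by two-out-of-three. Every map from $Q$ to a fibrant object therefore extends to $B$, and hence to $A$. By Lemma~\ref{basic}(1), the entire map $Q\to A$ is a weak equivalence, and the claim follows.
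\end{proof}

\subsection{Proof of Proposition~\ref{orientation}}

\begin{proof}[Proof of Proposition~\ref{orientation}]
We write maximal chains in a grid as words in $H$ and $V$, for horizontal and vertical steps. If the statement fails for both $\odot$ and $\odot^{\rev}$, there are unmarked maximal chains
\[
w=u\,HV\,v\ \text{ in }\Delta[p]\odot\Delta[q]\quad\text{and}\quad w'=u'\,VH\,v'\ \text{ in }\Delta[p']\odot\Delta[q'],
\]
both of dimension at most $N$. Consider the word
\[
W=u\,u'\,HVH\,v'\,v,
\]
a maximal chain in some grid $[m]\times[n]$. Let the displayed $V$ run from $(k,l-1)$ to $(k,l)$, and take $A\subseteq B=\Delta^k[m]\odot\Delta[n]$ as in Lemma~\ref{start}.

Each letter of $W$ corresponds to one step of $[m]$ or of $[n]$. Collapsing the steps of $u'$, of $v'$ and of the second displayed $H$ gives maps $[m]\to[p]$ and $[n]\to[q]$. The first identifies $k$ with $k+1$, so it preserves the marking of $\Delta^k[m]$. We obtain a map $B\to\Delta[p]\odot\Delta[q]$ that sends $W$ onto $w$. Let $c$ be the pullback of the indicator function of $w$. In the same way, collapsing $u$, $v$ and the first displayed $H$ gives a weight $c'$ from $w'$.

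By Corollary~\ref{cut}, the inclusion of $C=A\cup B^c\cup B^{c'}$ into $B$ is a weak equivalence. The forgetful functor to simplicial sets with the Kan--Quillen model structure is left Quillen by Theorem~\ref{quoted}(2). So the realization $|C|$ is contractible.

A chain outside $B^c$ has a vertex $(i,j)$ with $i\ge k$ and $j<l$. A chain outside $B^{c'}$ has a vertex $(i',j')$ with $i'\le k$ and $j'\ge l$. If both vertices belong to one chain, then $i\le i'$, so $i=k$. Therefore every chain that misses column $k$ lies in $C$, and $C$ contains the whole boundary of $\Delta[m]\times\Delta[n]$. But $C$ does not contain $W$. So $|C|$ retracts onto the boundary sphere, a contradiction.
\end{proof}

\subsection{Proof of Proposition~\ref{mediators}}

Given a map $\varphi$ to a fibrant object and a mediator $\mu$, we will construct a weak equivalence $C\subseteq D$ and two maps on $D$ that agree on $C$. One of them is induced by $\varphi$, and the other marks a copy of $\mu$ by construction. Lemma~\ref{basic}(2) then forces $\varphi$ to mark $\mu$.

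\begin{proof}[Proof of Proposition~\ref{mediators}]
By functoriality it suffices to treat non-degenerate mediators $\mu$ of $\Delta[m]\odot\Delta[n]$. We use induction on the cardinality of $\Omega=\Omega(\mu)$, for all $m$ and $n$ at once. Passing to the images of the two projections of $\mu$ does not change this cardinality, so we assume that both projections are surjective. Then $\mu$ has three consecutive vertices
\[
(k-1,l-1),\quad(k-1,l),\quad(k,l),
\]
with $1\le k\le m$ and $1\le l\le n$. Fix a map $\varphi\colon\Delta[m]\odot\Delta[n]\to Z$ with $Z$ fibrant.

Take $A\subseteq B=\Delta^k[m+1]\odot\Delta[n]$ as in Lemma~\ref{start}. The surjection $[m+1]\to[m]$ that identifies $k-1$ with $k$ preserves the marking of $\Delta^k[m+1]$. It induces a map
\[
\pi\colon B\to\Delta[m]\odot\Delta[n].
\]
Consider the vertices
\[
b_0=(k-1,l-1),\quad b_1=(k-1,l),\quad b_2=(k,l),\quad b_3=(k+1,l)
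\]
of $B$, and note that $\pi b_1=\pi b_2$. Let $\mu_1$ be the copy of $\mu$ in $B$ that misses column $k$. It passes through $b_0,b_1,b_3$, and $\pi\mu_1=\mu$. Put $\widetilde\Omega=\Omega(\mu_1\cup\{b_2\})$. This set is closed under moving left and moving up, it contains the first column and the top row, and
\[
(k,l-1)\notin\widetilde\Omega,\qquad\pi\widetilde\Omega=\Omega.
\]
We call a chain of $B$ \emph{full} if it does not lie in $A$. This means that it meets every row, and every column except possibly column $k$. A full chain runs from $(0,0)$ to $(m+1,n)$. The argument has four steps.

\begin{enumerate}[leftmargin=*]
\item \emph{The weak equivalence $C\subseteq D$.} For a point $z=(a,b)$, let $Q_z$ be the quadrant of points $(i,j)$ with $i\ge a$ and $j\le b$. Suppose that $a\ge1$ and $b<n$. Consider the maps $\Delta^k[m+1]\to\Delta[1]$ and $\Delta[n]\to\Delta[1]$ that take the value $1$ exactly on $i\ge a$ and on $j>b$, respectively. They preserve markings, because $0<k<m+1$ and so no non-degenerate edge of $\Delta^k[m+1]$ is marked. By hypothesis, the indicator function of $\cyl{\iota_1}{\iota_1}$ is a weight on $\Delta[1]\odot\Delta[1]$. Let $B_z\subseteq B$ be the zero locus of its pullback. A full chain lies in $B_z$ if and only if it avoids $Q_z$. If $a=0$ or $b=n$, we put $B_z=\varnothing$; the last statement remains true, since every full chain then meets $Q_z$.

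Define regular subobjects of $B$ by
\[
D=\bigcap_{z\notin\widetilde\Omega}B_z\qquad\text{and}\qquad C=D\cap(A\cup B_{b_0}\cup B_{b_3}).
\]
Every $z\notin\widetilde\Omega$ satisfies $a\ge1$ and $b<n$. By Lemma~\ref{start} and repeated use of Corollary~\ref{cut}, the inclusion $C\subseteq D$ is a weak equivalence.

\item \emph{The chains of $D$ outside $C$.} These are the full chains in $\widetilde\Omega$ that meet both $Q_{b_0}$ and $Q_{b_3}$. Consider the last vertex of such a chain in row $l-1$. Its first coordinate is at least $k-1$ because the chain meets $Q_{b_0}$, and at most $k-1$ because $(k,l-1)\notin\widetilde\Omega$. So this vertex is $b_0$. Likewise the first vertex in column $k+1$ is $b_3$. The only points of $\widetilde\Omega$ strictly between $b_0$ and $b_3$ are $b_1$ and $b_2$.

Let $\mathcal U$ be the set of pairs $(u,v)$ of chains in $\widetilde\Omega$ such that $u$ ends at $b_0$, $v$ starts at $b_3$, and $u\cup v$ is full. Then the chains of $D$ outside $C$ are exactly the chains
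\[
u\cup T\cup v\qquad\text{with }(u,v)\in\mathcal U\text{ and }T\subseteq\{b_1,b_2\}.
\]
One of them is $\mu_1$, for which $T=\{b_1\}$.

\item \emph{A second extension.} We extend $\varphi\pi|_C$ to a simplicial map $\psi\colon D\to Z$ that marks every chain $u\cup T\cup v$ with $T\ne\varnothing$. We treat the pairs $(u,v)\in\mathcal U$ in order of increasing $|u|+|v|$, and fill two horns for each pair.

First let $\tau=u\cup\{b_1\}\cup v$. A proper face of $\tau$ that contains $b_1$ lies in $C$ or belongs to an earlier pair, so $\psi$ is defined on it. We claim that $\psi$ marks such a face $\nu$ if $\nu$ contains $b_0,b_1,b_3$.
\begin{itemize}[leftmargin=*]
\item If $\nu$ belongs to an earlier pair, this holds by construction.
\item Otherwise $\nu$ is not full. Then $\pi\nu$ is a mediator with vertices in $\Omega$ that misses a row or a column of $[m]\times[n]$. So $\Omega(\pi\nu)\subsetneq\Omega$, and $\varphi$ marks $\pi\nu$ by the induction hypothesis.
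\end{itemize}
We can therefore fill the horn of $\tau$ at $b_1$. This defines $\psi$ on $\tau$ and on $u\cup v$, and $\psi(\tau)$ is admissible at $b_1$, hence marked.

Next let $\tau^+=u\cup\{b_1,b_2\}\cup v$. Now $\psi$ is defined on all proper faces of $\tau^+$ that contain $b_1$. It marks those that contain both $b_1$ and $b_2$: such a face belongs to an earlier pair, or it lies in $C$ and has degenerate image under $\pi$. Filling the horn at $b_1$ defines $\psi$ on $\tau^+$ and on $u\cup\{b_2\}\cup v$, and $\psi(\tau^+)$ is admissible at $b_1$, hence marked. The face of $\tau^+$ opposite to $b_0$ contains $b_1$ and $b_2$, and the face opposite to $b_2$ is $\tau$. As $\psi$ marks both, by thinness it marks $u\cup\{b_2\}\cup v$.

\item \emph{The map $\psi$ preserves the marking of $D$.} It only remains to consider a chain $u\cup v$, with $(u,v)\in\mathcal U$, that is marked in $B$. Then $\sigma=\pi(u\cup v)$ is marked in $\Delta[m]\odot\Delta[n]$. Write $\sigma=((x_i,y_i))_i$. Its $p$-th component is its image under
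\[
\min(-,x_p)\odot\max(-,y_p)\colon\Delta[m]\odot\Delta[n]\to\Delta[m]\odot\Delta[n].
\]
So all components of $\sigma$ are marked.

The faces of $\tau=u\cup\{b_1\}\cup v$ opposite to $b_0$ and to $b_3$ lie in $C$, by step (2). Their images under $\pi$ are the halves $\sigma'$ and $\sigma''$ of $\sigma$ at the diagonal step from $(k-1,l-1)$ to $(k,l)$. By Remark~\ref{splitting}, all components of $\sigma'$ and $\sigma''$ are marked.

In $\sigma'$, the vertices in row $l-1$ come strictly before those in column $k-1$. In $\sigma''$, the vertices in row $l$ come strictly before those in column $k$. Hence
\[
\Omega(\sigma')\subseteq\Omega\setminus\{(k-1,l-1)\}\quad\text{and}\quad\Omega(\sigma'')\subseteq\Omega\setminus\{(k,l)\}.
\]
By the induction hypothesis, $\varphi$ marks all mediators with vertices in $\Omega(\sigma')$, and all those with vertices in $\Omega(\sigma'')$. By Lemma~\ref{components} it marks $\sigma'$ and $\sigma''$. Thinness, applied to $\psi(\tau)$, now shows that $\psi$ marks $u\cup v$.
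\end{enumerate}

Thus $\psi$ and $\varphi\pi|_D$ are maps $D\to Z$ in $\msset$ that agree on $C$. By step (1) and Lemma~\ref{basic}(2), they mark the same simplices. Since $\psi$ marks $\mu_1$, the map $\varphi$ marks $\pi\mu_1=\mu$.
\end{proof}

\end{document}
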